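# Automorphism groups of the Z₂-orbifolds of all rootless even unimodular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimakura proved that the $\mathbb Z_2$-orbifold of the Barnes–Wall lattice vertex operator algebra of central charge 32 has automorphism group $2^{27}.E_6(2)$. We determine the automorphism group of the $\mathbb Z_2$-orbifold for every even unimodular lattice without roots of rank at least 32. One formula covers all lattices but two. The exceptions are the Barnes–Wall lattice, where we show that Shimakura's extension does not split, and a second lattice of rank 32, whose group is $2^{10}.(2^{16}\times2^{16}).O^+_{10}(2)$. We also prove that the orbifold determines the lattice.

## 1. Introduction

Throughout, $L$ is a positive definite even unimodular lattice of rank $n\ge32$ which is *rootless*, that is, has no vector of norm $(x,x)=2$. Let
$$V=\tilde V_L=V_L^+\oplus V_L^{T,+}$$
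be the $\mathbb Z_2$-orbifold of the lattice vertex operator algebra (VOA) $V_L$. It is holomorphic and $V_1=0$. Let $z$ act by $1$ on $V_L^+$ and by $-1$ on $V_L^{T,+}$. Put $G=\operatorname{Aut}V$ and $C=C_G(z)$.

### Previously known results

- In rank 24 the Leech lattice gives the Monster [FLM, Ti]. Orbifolds of Niemeier lattices with roots are treated in [Sh20].
- The centralizer $C$ has shape $2^{1+n}_+.(O(L)/\{\pm1\})$ [FLM, Sh04].
- If $L$ comes from a binary code by Leech's construction, then $G$ contains triality automorphisms outside $C$ [FLM, DGM].
- $G$ is finite when $V$ is a framed VOA [Mi].
- For the Barnes–Wall lattice $BW_{32}$, the group $G$ has shape $2^{27}.E_6(2)$ [Sh14].

To my knowledge, $BW_{32}$ is the only lattice of rank greater than 24 for which a determination of $G$ has been published. (I have not seen Miyamoto's unpublished 1996 manuscript, which [Sh14] cites for the shape of $C$.)

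### New results

A *frame* of $L$ is a class in $L/2L$ containing $2n$ vectors of norm 8. Call a binary code $\mathcal C$ of length $n$ *admissible* if it is doubly even and self-dual with minimum weight at least 8. Give $\mathbb R^n$ the form $(x,y)=\frac18\sum x_iy_i$, and put
$$N(\mathcal C)=\Big\{2y:\ y\in\mathbb Z^n,\ y\bmod 2\in\mathcal C,\ \sum y_i\equiv0\bmod 4\Big\},\qquad L(\mathcal C)=N(\mathcal C)\cup(\gamma+N(\mathcal C)).$$
Here $\gamma$ is whichever of $(1^n)$ and $(-3,1^{n-1})$ has even norm. This is Leech's construction. The lattice $L(\mathcal C)$ is even, unimodular and rootless, and the class of $(8,0^{n-1})$ is a frame. One has $BW_{32}=L(RM(2,5))$, where $RM$ denotes a Reed–Muller code [CS].

A *tetrad system* of $\mathcal C$ is a partition of the coordinates into 4-sets such that the union of any two is a codeword.

A *splitting* of a lattice of rank 32 is an unordered pair of mutually orthogonal primitive sublattices, each isometric to $BW_{16}$. Exactly two of our lattices have a splitting (Proposition 3.4). One is $BW_{32}$, and we call the other $L^\flat$.

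We write $O^+_{10}(2)$ for the full orthogonal group and $\Omega^+_{10}(2)$ for its simple subgroup of index 2.

**Theorem A.** *Let $L$ be a rootless even unimodular lattice of rank $n\ge32$. Then $G$ is finite, and the conjugates of $z$ generate an elementary abelian normal subgroup $A$.*

1. *Suppose $L\not\cong BW_{32},L^\flat$. The frames of $L$, together with $0$, form a subspace $F$ of $L/2L$. Let $r=\dim F$, and let $O(L)_F$ be the pointwise stabilizer of $F$ in $O(L)$. Then $A\cong2^{r+1}$ and*
$$G/C_G(A)\cong GL_{r+1}(2),\qquad C_G(A)\cong\big(2^r\times2_+^{1+n-2r}\big).\big(O(L)_F/\{\pm1\}\big).$$
*Moreover $|G|=2^n(2^{r+1}-1)\,|O(L)|$. We have $r=0$ unless $L\cong L(\mathcal C)$ for an admissible code $\mathcal C$. In that case $2^{r-1}-1$ is the number of tetrad systems of $\mathcal C$.*

2. *If $L\cong L^\flat$, then $A\cong2^{10}$, $[G:C]=527$, and*
$$G\cong2^{10}.(2^{16}\times2^{16}).O^+_{10}(2).$$

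3. *If $L\cong BW_{32}$, then $A\cong2^{27}$ and the extension $G\cong2^{27}.E_6(2)$ does not split.*

In (3), the shape is Shimakura's theorem, and only the non-splitting is added here.

**Theorem B.** *For rootless even unimodular lattices $L,L'$ of rank at least 32, we have $\tilde V_L\cong\tilde V_{L'}$ if and only if $L\cong L'$.*

**Corollary C.**

1. *$G=C$ if and only if $L$ has no frame. This holds for all but at most five lattices of rank 32, and for every $L$ of minimum norm at least 6.*
2. *For every odd $d\ge7$, the unimodular Barnes–Wall lattice of rank $2^d$ gives $G\cong2_+^{1+2^d}.(2^{2d}.\Omega^+_{2d}(2))$.*
3. *There are at least $10^7$ pairwise non-isomorphic holomorphic VOAs of central charge 32 with $V_1=0$.*

The VOAs in (3) are the extremal VOAs listed in [Hö]. I know of no earlier proof that they are pairwise non-isomorphic.

The proof studies all involutions that exhibit $V$ as a lattice orbifold. Modular transformations of trace functions determine those that commute with $z$ (§4). Sylow's theorem shows that all of them are conjugate (§5). A theorem of Holt then shows that they all commute (§6). The classification of finite simple groups enters only through Shimakura's theorem for $BW_{32}$.

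## 2. Quoted results

**(F1) The orbifold and the centralizer** ([FLM, Chs. 5, 9, 10], [DGM], [Sh04, Thm. 4.1]; see [Sh14, §1.4]).

Let $\mathfrak h=\mathbb C\otimes L$. Let $\hat L$ be the usual double cover of $L$, and let $\theta$ be the standard lift of $-1$. The group $Q=\hat L/\{\theta(a)a^{-1}\}$ is extraspecial of type $2^{1+n}_+$. Let $T$ be its faithful irreducible module, of dimension $2^{n/2}$.

The twisted module is $V_L^T=\operatorname{Sym}(\mathfrak h\otimes s^{-1/2}\mathbb C[s^{-1}])\otimes T$, with $T$ in weight $n/16$. Its part of integral weight is $V_L^{T,+}$. The irreducible $V_L^+$-modules are $V_L^\pm$ and $V_L^{T,\pm}$ [AD].

The group $Q$ is a normal subgroup of $C$, with centre $\langle z\rangle$ and $Q/\langle z\rangle=L/2L$. Squares and commutators in $Q$ are given by $(\lambda,\lambda)/2$ and $(\lambda,\mu)$ modulo 2. An element of $Q$ with image $\lambda$ acts on $V_L^+$ through $e^\alpha\mapsto(-1)^{(\lambda,\alpha)}e^\alpha$, and on $V_L^{T,+}$ through $T$.

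We have $C/\langle z\rangle=\operatorname{Aut}V_L^+=O(\hat L)/\langle\theta\rangle$ and $C/Q=O(L)/\{\pm1\}$. Suppose an element of $C$ is induced by a lift $\hat g\in O(\hat L)$ of $g\in O(L)$. Then it acts on $Q$ as $\hat g$, and on $V_L^{T,+}$ as $g\otimes g_T$ for some $g_T\in GL(T)$.

**(F2) Simple current extensions** ([AD], [ADL], [Sh04, Thms. 3.3, 3.8], [DM], [Sh11, §§1.3, 4.1], [EMS]).

Let $W$ be $V_N^+$ or $V_N^+\otimes V_N^+$, where $N$ and $\sqrt2N^*$ are even lattices of rank divisible by 8. The irreducible $W$-modules form a nondegenerate quadratic space $\operatorname{Irr}W$ over $\mathbb F_2$. Addition is fusion, and a module is singular when its weights are integral. The group $\operatorname{Aut}W$ acts by isometries, and $|\operatorname{Irr}V_N^+|=4|N^*/N|$.

A strongly rational holomorphic VOA containing $W$ as a full subVOA is $\bigoplus_{M\in\Pi}M$, where $\Pi=\Pi^\perp$ is totally singular. Its isomorphism class depends only on the $\operatorname{Aut}W$-orbit of $\Pi$. Its automorphisms fixing $W$ pointwise form the dual group $\Pi^*$. Restriction to $W$ maps the normalizer of $\Pi^*$ onto the stabilizer of $\Pi$ in $\operatorname{Aut}W$, with kernel $\Pi^*$.

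**(F3) The lattice $BW_{16}$** ([CS], [SV], [Qu, Thm. 4]).

The formula defining $N(\mathcal C)$, applied to $RM(1,4)$, gives $\Lambda=BW_{16}$. This is the unique rootless even lattice of rank 16 such that $\Lambda^*/\Lambda\cong2^8$ and all norms in $\Lambda^*$ are integers. Each of the 135 nonzero classes of even norm in $\Lambda^*/\Lambda$ contains 32 vectors of norm 2.

**(F4) The VOA $U=V_{BW_{16}}^+$** ([Sh04], [Sh14, §§1.5, 2.2]).

The space $\operatorname{Irr}U$ has dimension 10 and plus type. Its nonzero singular elements have lowest weight 1. The group $\operatorname{Aut}U$ induces $\Omega^+_{10}(2)$ on it, with kernel $2^{16}$. We have $\operatorname{Aut}(U\otimes U)=\operatorname{Aut}U\wr\mathbb Z_2$. The diagonal subspace of $\operatorname{Irr}U\oplus\operatorname{Irr}U$ gives the extension $\tilde V_{BW_{32}}$.

**(F5) Ising vectors** [DMZ].

An *Ising vector* is a Virasoro vector $e\in V_2$ generating the simple Virasoro VOA $L(\frac12,0)$. Under this subalgebra, $V$ is a direct sum of modules $L(\frac12,h)$ with $h\in\{0,\frac12,\frac1{16}\}$. For $\alpha\in L$ of norm 4, the vectors
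$$\omega^\pm(\alpha)=\tfrac1{16}\alpha(-1)^2\mathbf 1\pm\tfrac14(e^\alpha+\theta e^\alpha)$$
are Ising vectors.

**(F6) Holt's theorem** [Ho].

Let a finite nonabelian simple group act transitively on a set with more than one point. Suppose that an involution central in a Sylow 2-subgroup fixes exactly one point. Then the group is alternating, or is one of $PSL_2(2^e)$, $Sz(2^e)$, $PSU_3(2^e)$.

We also use two standard properties of the last three families. Their outer automorphism groups have cyclic Sylow 2-subgroups. The involutions in any one Sylow 2-subgroup commute, so these groups contain no dihedral group of order 8.

## 3. Frames

Frames and tetrad systems were studied in [KKM] and, for rank 32, in [KV]. This section overlaps with that work. We prove what we need.

Let $v\neq\pm w$ be vectors of norm 8 that are congruent modulo $2L$. Both $(v\pm w)/2$ have norm at least 4, so $(v,w)=0$. Thus the norm 8 vectors of a frame $\lambda$ are $\pm\lambda_1,\dots,\pm\lambda_n$, with the $\lambda_i$ mutually orthogonal. The *coordinates of $\lambda$* are $x_i=(x,\lambda_i)$.

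**Lemma 3.1.** *In the coordinates of a frame, with suitable signs, $L=L(\mathcal C)$ for an admissible code $\mathcal C$.*

We call $\mathcal C$ the code of the frame.

*Proof.* The coordinates of any $x\in L$ are integers of the same parity. The vectors with even coordinates form a sublattice $N$ of index 2.

The lattice $L$ contains all $(\lambda_i\pm\lambda_j)/2$ but no $\lambda_i/2$. Hence $L\cap4\mathbb Z^n=4D_n$, where $D_n=\{y\in\mathbb Z^n:\sum y_i\text{ even}\}$. This sublattice has determinant $2^{n+2}$, while $\det N=4$. So $\mathcal C=\{y\bmod2:2y\in N\}$ has $2^{n/2}$ words. It is doubly even because $L$ is even, and hence it is self-dual. A word of weight 4 would give a root $(\pm2^4,0^{n-4})$ after adjustment by $4D_n$. So $\mathcal C$ is admissible.

Choose signs so that some vector of $L$ has all coordinates $\equiv1\pmod 4$. Adjusting it by $4D_n$ shows that $\gamma\in L$. Integrality of $(\gamma,N)$ gives $N\subseteq N(\mathcal C)$. Equality holds because both lattices contain $4D_n$ with index $|\mathcal C|$. ∎

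For a set $X$ of coordinates, let $\mathcal C_X$ be the subcode supported in $X$. A *halving* of a code of length 32 is a partition $\{X,Y\}$ into 16-sets with $\mathcal C_X\cong\mathcal C_Y\cong RM(1,4)$. By (F3), it gives the splitting $\{L\cap\mathbb R^X,L\cap\mathbb R^Y\}$ of $L=L(\mathcal C)$.

Recall that a linear code of length 16 and minimum weight at least 8 has at most 32 words, with equality only for $RM(1,4)$.

**Lemma 3.2.** *Let $L=L(\mathcal C)$, with standard frame $\lambda$.*

1. *For each tetrad system, the vectors $(\pm4^4)$ supported on its tetrads form two frames, whose sum is $\lambda$.*
2. *Let $\mu\ne\lambda$ be a frame not arising in this way. Then $n=32$, and $\mathcal C$ has a halving $\{X,Y\}$ such that each $\mu_i$ is supported in $X$ or in $Y$.*

*Proof.* (1) There are $4n$ such vectors. By the definition of $N(\mathcal C)$, two of them are congruent modulo $2L$ exactly when their numbers of minus signs have the same parity. Changing one sign adds $\lambda$.

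(2) Consider the matrix with rows $\mu_1,\dots,\mu_n$. It is 8 times an orthogonal matrix, so the squares in every row and every column sum to 64. All its entries have the same parity.

Suppose they are odd. For $i\ne j$, one of the norm 4 vectors $(\mu_i\pm\mu_j)/2$ has odd coordinates. So $n=32$ and that vector has shape $(\pm1^{32})$. Thus any two entries $m,m'$ of a column satisfy $|m+m'|=2$ or $|m-m'|=2$. But the absolute values in a column are $(3^4,1^{28})$ or $(5,3,1^{30})$. The pairs $(3,3)$ and $(5,1)$ violate the condition.

Hence $\mu_i=2y_i$, where $y_i\in\mathbb Z^n$ has square sum 16. Since $y_i-y_j\in L$, the words $c_i=y_i\bmod2$ are pairwise equal or complementary.

Suppose all $c_i$ are equal. A column of the matrix $(y_i)$ has square sum $16<n$, so it cannot consist of odd entries. Hence all $c_i=0$. As $\mu\neq\lambda$, each $\mu_i$ has shape $(\pm4^4)$, say with support $I_i$. Since $(\mu_i-\mu_j)/2\in L$, we have $I_i+I_j\in\mathcal C$. So the supports are equal or disjoint, and they form a tetrad system. This case was excluded.

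So two complementary words $X,Y$ occur. Each has weight at most 16. Hence $n=32$, and each $y_i$ has shape $(\pm1^{16})$ with support $X$ or $Y$. By orthogonality there are sixteen of each kind.

Say $y_1,\dots,y_{16}$ have support $X$. The words $(y_1\pm y_j)/2\bmod2$, for $1\le j\le16$, are 32 distinct elements of $\mathcal C_X$. So $\mathcal C_X\cong RM(1,4)$, and likewise for $Y$. ∎

We now describe the codes with a halving. Put $H=RM(1,4)$, with coordinates indexed by $\mathbb F_2^4$. The space $E=H^\perp/H$ carries the quadratic form $\mathrm{wt}/2\bmod 2$.

The words of weight 4 in $H^\perp=RM(2,4)$ are the affine planes. Their parallel classes correspond to the 35 nonzero singular vectors of $E$; this is the Klein correspondence. The maximal totally singular subspaces of $E$ form two families:

- those given by the 2-spaces of $\mathbb F_2^4$ containing a fixed nonzero vector;
- those given by the 2-spaces contained in a fixed 3-space.

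The group $\operatorname{Aut}H$ induces $\Omega^+_6(2)\cong GL_4(2)$ on $E$. This subgroup has index 2 in $O(E)$ and preserves each family. The other elements of $O(E)$ interchange the families.

An admissible code with a halving is obtained from $H\oplus H$ by adjoining the graph of some $\psi\in O(E)$. Conversely, every $\psi$ gives an admissible code. Up to equivalence, $\psi\in\Omega^+_6(2)$ gives $RM(2,5)$, and $\psi\notin\Omega^+_6(2)$ gives a single code $\mathcal C^\flat$. Define
$$L^\flat=L(\mathcal C^\flat).$$

**Lemma 3.3.** *The defining halving $\{X,Y\}$ is the only halving of $\mathcal C^\flat$. Every tetrad system of $\mathcal C^\flat$ refines it.*

*Proof.* Since $H^\perp$ has minimum weight 4, a codeword of weight 8 meets $X$ in 0, 4 or 8 points.

Let $\{I_j\}$ be a tetrad system. Then $|I_i\cap X|+|I_j\cap X|\equiv0\pmod4$ for $i\neq j$. If the system does not refine $\{X,Y\}$, it follows that every $|I_j\cap X|$ equals 2. Any two of these pairs form an affine plane, so the pairs are the cosets of one subspace $\{0,v\}$. The same holds in $Y$, with some vector $v'$. The words $I_1\cup I_j$ show that $\psi$ maps the seven 2-spaces containing $v$ to the seven containing $v'$. Then $\psi\in\Omega_6^+(2)$, a contradiction.

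Let $\{X',Y'\}$ be another halving. View $X'$ as an affine 4-space whose hyperplanes are the words of weight 8 in $\mathcal C^\flat_{X'}$. After possibly interchanging $X$ and $Y$, the set $Z=X'\cap X$ satisfies $0<|Z|\le8$. It meets every hyperplane of $X'$ in 0, 4 or 8 points, so $|Z|\in\{4,8\}$.

Some hyperplane separates two points of $Z$, which rules out $|Z|=4$. If every hyperplane met $Z$ in 4 points, all nontrivial Fourier coefficients of the indicator function of $Z$ would vanish. That is impossible, so $Z$ is a hyperplane of $X'$.

Thus $Z$ and $X'\cap Y$ are codewords of weight 8, and hence hyperplanes of $X$ and of $Y$. Each of the other 28 hyperplanes of $X'$ is the union of a plane of $X$ inside $Z$ and a plane of $Y$ inside $X'\cap Y$. All 14 planes inside $Z$ occur. So $\psi$ maps the 2-spaces in one 3-space to the 2-spaces in another. Again $\psi\in\Omega_6^+(2)$, a contradiction. ∎

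A frame is *adapted* to a splitting $\{L_1,L_2\}$ if each of its norm 8 vectors lies in $L_1$ or in $L_2$.

**Proposition 3.4.**

1. *The lattices with a splitting are $BW_{32}$ and $L^\flat$, and these are not isometric.*
2. *$L^\flat$ has exactly one splitting, and every frame is adapted to it.*
3. *For every other $L$, the frames together with $0$ form a subspace $F$ of $L/2L$. If moreover $L=L(\mathcal C)$, then $\mathcal C$ has $|F|/2-1$ tetrad systems.*

*Proof.* Let $\{L_1,L_2\}$ be a splitting. By unimodularity, $L/(L_1\oplus L_2)$ is the graph of an isomorphism $L_1^*/L_1\to L_2^*/L_2$ that preserves norms modulo 2. Take two corresponding nonzero classes of even norm. By (F3) they contain 64 vectors of norm 2 in total. The doubles of these vectors are congruent modulo $2L$. So an adapted frame exists.

In the coordinates of any adapted frame, $L_1=L\cap\mathbb R^X$ for a 16-set $X$. This lattice contains $4D_{16}$, of determinant $2^{18}$, with index $|\mathcal C_X|$. Hence $|\mathcal C_X|=32$, and likewise for $L_2$. So the splitting comes from a halving of the code of the frame. Therefore $L\cong BW_{32}$ or $L^\flat$. Conversely, both of these lattices have a splitting.

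By Lemmas 3.2 and 3.3, every frame of $L^\flat$ is adapted to its defining splitting $\{L_1,L_2\}$. Suppose some frame $\mu$ of $L^\flat$ had code $RM(2,5)$. Pick $\mu_i\in L_1$ and $\mu_j\in L_2$. Take a parallel class of planes in $\mathbb F_2^5$ with $i$ and $j$ in the same plane. This is a tetrad system. It yields a frame vector orthogonal to neither $\mu_i$ nor $\mu_j$, contrary to adaptedness. So no such $\mu$ exists. In particular $L^\flat\not\cong BW_{32}$.

Given any splitting of $L^\flat$, take a frame adapted to it. This frame is also adapted to $\{L_1,L_2\}$. Its code is equivalent to $\mathcal C^\flat$ and so has only one halving. Hence the two splittings coincide.

Finally, suppose $L$ has no splitting. By Lemmas 3.1 and 3.2, the sum of two distinct frames is a frame. The frames other than a given one correspond two-to-one to the tetrad systems of its code. This proves (3). ∎

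## 4. Lattice involutions commuting with $z$

Call $t\in G$ a *lattice involution* if, for some rootless even unimodular $L'$, there is an isomorphism $V\to\tilde V_{L'}$ carrying $t$ to the involution $z$ of $\tilde V_{L'}$. Let $\mathcal D$ be the set of lattice involutions. It is closed under conjugation.

The next lemma is the triality of [FLM, DGM]. We give a short proof using the quadratic space method of [Sh04].

**Lemma 4.1.** *If the image of $t\in Q$ in $L/2L$ is a frame, then $t$ is conjugate to $z$ in $G$.*

*Proof.* Use the coordinates of the frame, and put $W=V_{N(\mathcal C)}^+$. By (F2), $\operatorname{Irr}W$ has dimension 4, and $V$ corresponds to a totally singular plane $\Pi$. Both $z$ and $t$ fix $W$ pointwise, so $\Pi^*=\langle z,t\rangle$.

The lattice $M=\{2y:y\bmod2\in\mathcal C\}$ is even and unimodular, and contains the orthogonal roots $\alpha_i=\lambda_i/2$. These give an action of $SL_2(\mathbb C)^n$ on $V_M$. Restrict it to the diagonal subgroup.

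The operator $h_0=\sum\alpha_i(0)$ acts on $e^{2y}$ by the even integer $\sum y_i$. So the action factors through $PGL_2(\mathbb C)$. The involution $\kappa=\exp(\pi ih_0/2)$ has fixed subalgebra $V_{N(\mathcal C)}$.

A Weyl element $w$ acts as $-1$ on $\mathfrak h$. It is therefore conjugate to $\theta$ under the torus $\exp\mathfrak h(0)$, which centralizes $\kappa$. So we may assume $w=\theta$. Some $\xi\in PGL_2(\mathbb C)$ of order 3 cyclically permutes the involutions of the four-group $\langle\kappa,\theta\rangle$. The fixed subalgebra of this four-group is $W$.

Thus $\xi$ acts on $W$. It cyclically permutes the three nonzero elements of the plane $\Pi'\subset\operatorname{Irr}W$ corresponding to $V_M$. These three modules contain vectors of weight 1, whereas $V_1=0$. Hence $\Pi\cap\Pi'=0$.

Exactly two totally singular planes are complementary to $\Pi'$, so $\xi$ stabilizes $\Pi$. Since $\Pi$ is dual to $\Pi'$, it acts on $\Pi$ with order 3. By (F2), $\xi$ lifts to an element of $G$ that cyclically permutes $z$, $t$ and $zt$. ∎

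For the converse we use trace functions. Put $q=e^{2\pi i\tau}$, and for $t\in C$ define
$$Z_t(\tau)=\operatorname{tr}_V\,t\,q^{L(0)-n/24},\qquad Z_t^*=q^{n/24}Z_t(-1/\tau).$$
We use Dedekind's function $\eta$ and the Weber functions
$$\mathfrak f=q^{-1/48}\prod_{m\ge1}(1+q^{m-1/2}),\quad \mathfrak f_1=q^{-1/48}\prod_{m\ge1}(1-q^{m-1/2}),\quad \mathfrak f_2=\sqrt2\,q^{1/24}\prod_{m\ge1}(1+q^m).$$
The substitution $\tau\mapsto-1/\tau$ fixes $\mathfrak f$ and interchanges $\mathfrak f_1$ and $\mathfrak f_2$.

Write $\Theta_X=\sum_{v\in X}q^{(v,v)/2}$. For a lattice $\Lambda$ of rank $l$, Poisson summation shows that the same substitution sends
$$\eta^{-l}\sum_{\alpha\in\Lambda}e^{2\pi i(s,\alpha)}q^{(\alpha,\alpha)/2}\quad\text{to}\quad(\det\Lambda)^{-1/2}\,\eta^{-l}\,\Theta_{s+\Lambda^*}.$$

By (F1),
$$2Z_z=\eta^{-n}\Theta_L+2^{n/2}\big(\mathfrak f_2^{-n}-\mathfrak f_1^{-n}-(-1)^{n/8}\mathfrak f^{-n}\big).$$
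Transforming this shows that $Z_z^*$ is the graded dimension of $V_L^-\oplus V_L^{T,-}$. The same computation applies to every lattice involution. Therefore:

> **(∗)** For $t\in\mathcal D$, we have $Z_t^*=nq+O(q^2)$, and all exponents of $Z_t^*$ lie in $\frac12\mathbb Z$.

**Lemma 4.2.** *An element $t\in Q\setminus\langle z\rangle$ lies in $\mathcal D$ if and only if its image $\lambda+2L$ is a frame.*

*Proof.* The trace of $t$ on $T$ is zero. So
$$2Z_t=\eta^{-n}\sum_{\alpha\in L}(-1)^{(\lambda,\alpha)}q^{(\alpha,\alpha)/2}+2^{n/2}\mathfrak f_2^{-n},$$
and hence
$$Z_t^*=\tfrac12\Theta_{\lambda/2+L}\prod_m(1-q^m)^{-n}+O(q^{n/16}).$$
If $t\in\mathcal D$, then (∗) forces $\lambda/2+L$ to contain exactly $2n$ vectors of norm 2. So $\lambda+2L$ is a frame. The converse is Lemma 4.1. ∎

**Proposition 4.3.** *Let $n=32$ and let $t\in(\mathcal D\cap C)\setminus Q$. Then $L$ has a splitting $\{L_+,L_-\}$ such that $t$ fixes $V_{L_+}^+\otimes V_{L_-}^+$ pointwise.*

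*Proof.* Let $t$ be induced by a lift $\hat g$ of $g\in O(L)$. Then $g\ne\pm1$ and $g^2=\pm1$.

As $n=32$, the space $V_L^{T,+}$ consists of the polynomials of even degree tensored with $T$. In particular $g_T=t|_T$ satisfies $g_T^2=1$. Put $b=\operatorname{tr}g_T$. Then $2Z_t$ is the sum of four trace functions: those of $\hat g$ and $\theta\hat g$ on $V_L$, and those of $g\otimes g_T$ and $(-g)\otimes g_T$ on $V_L^T$.

*Step 1: $g^2=1$.* If $g^2=-1$, then $g$ has eigenvalues $\pm i$, each with multiplicity 16. So
$$Z_t=\left(\frac{\eta(2\tau)}{\eta(4\tau)}\right)^{16}+b\left(\frac{\eta(\tau)\eta(4\tau)}{\eta(2\tau)^2}\right)^{16}.$$
After $\tau\mapsto-1/\tau$, both eta quotients have order $1/6$ in $q$. Thus $Z_t^*=O(q^{3/2})$, contrary to (∗).

For $\varepsilon=\pm$, let $L_\varepsilon=\{\alpha\in L:g\alpha=\varepsilon\alpha\}$. Both lattices are nonzero, and
$$L_\varepsilon^*/L_\varepsilon\cong L/(L_+\oplus L_-)\cong2^a$$
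for some $a$. Define characters $\chi_\varepsilon:L_\varepsilon\to\{\pm1\}$ by
$$\hat g\,e^\alpha=\chi_+(\alpha)e^\alpha\quad(\alpha\in L_+),\qquad \theta\hat g\,e^\alpha=\chi_-(\alpha)e^\alpha\quad(\alpha\in L_-).$$
Write $\chi_\varepsilon=e^{2\pi i(s_\varepsilon,\cdot)}$ with $s_\varepsilon\in\mathbb R\otimes L_\varepsilon$.

*Step 2: the value of $b$.* The number $b^2$ is the trace of conjugation by $g_T$ on $\operatorname{End}T$. Representatives in $Q$ of the classes of $L/2L$ form a basis of $\operatorname{End}T$, and conjugation permutes this basis up to sign.

The fixed classes form the group $(L_+\oplus L_-)/2L$, of order $2^{32-a}$. On this group the sign is a character. It restricts to $\chi_\varepsilon$ on $L_\varepsilon$, because $\theta$ acts trivially on $Q$. Hence
$$b=\sigma\,2^{(32-a)/2},\qquad\sigma\in\{0,1,-1\},$$
and $\sigma\ne0$ exactly when both $\chi_+$ and $\chi_-$ are trivial.

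*Step 3: the transformed trace.* Let $k_\varepsilon=32-\operatorname{rank}L_\varepsilon$, so that $k_++k_-=32$ and $k_\varepsilon\geq 1$. We have
$$2Z_t=\sum_\varepsilon\left[\eta^{k_\varepsilon-32}\Big(\frac{\sqrt2}{\mathfrak f_2}\Big)^{k_\varepsilon}\sum_{\alpha\in L_\varepsilon}\chi_\varepsilon(\alpha)q^{(\alpha,\alpha)/2}+b\,\mathfrak f_1^{\,k_\varepsilon-32}\,\mathfrak f^{-k_\varepsilon}\right].$$
Put $d_\varepsilon=2^{(k_\varepsilon-a)/2}$ and
$$P_k=\prod_m(1-q^m)^{k-32}(1-q^{m-1/2})^{-k},\qquad R_k=\prod_m(1+q^m)^{k-32}(1+q^{m-1/2})^{-k}.$$
Transforming, and using Step 2, we obtain
$$Z_t^*=\frac12\sum_\varepsilon d_\varepsilon\,q^{k_\varepsilon/16}\Big(\Theta_{s_\varepsilon+L_\varepsilon^*}\,P_{k_\varepsilon}+\sigma R_{k_\varepsilon}\Big).\tag{1}$$
For $1\le k\le31$, every power $q^{j/2}$ with $j\ge0$ has a positive coefficient in $P_k$. These coefficients dominate those of $R_k$ in absolute value.

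*Step 4: comparison with (∗).* If $\sigma=0$, a term $q$ in (1) would force a term $q^{3/2}$. So $\sigma=\pm1$, both characters are trivial, and we may take $s_\varepsilon=0$.

Write each bracket in (1) as
$$(P_{k_\varepsilon}+\sigma R_{k_\varepsilon})+(\Theta_{L_\varepsilon^*}-1)P_{k_\varepsilon}.$$
Both parts have nonnegative coefficients. The second part cannot contribute to the coefficient of $q$ in (1), since it would then also contribute to that of $q^{3/2}$. For the first part,
$$P_k+\sigma R_k=(1+\sigma)+k(1-\sigma)q^{1/2}+\cdots\ \in\mathbb Z[[q^{1/2}]].$$
So a contribution to the coefficient of $q$ requires $k_\varepsilon\in\{8,16\}$.

Suppose $k_\varepsilon=8$ and $k_{-\varepsilon}=24$. Then $4d_\varepsilon(1-\sigma)=32$, so $d_\varepsilon=4$ and $a=4$. Thus $L_{-\varepsilon}$ has rank 8, covolume 4 and minimum norm at least 4. The open unit balls about its points are disjoint. But each has volume $\pi^4/24>4$, a contradiction.

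So $k_+=k_-=16$, and $d_+(1+\sigma)=32$. This gives $d_+=16$ and $a=8$. Each nonzero $v\in L_\varepsilon^*$ contributes positively to the coefficient of $q^{1+(v,v)/2}$ in (1). By (∗), its norm is an integer. By (F3), $L_\pm\cong BW_{16}$.

Finally, since $\chi_\pm$ are trivial, $\hat g$ fixes $V_{L_+}$ pointwise and $\theta\hat g$ fixes $V_{L_-}$ pointwise. Both induce $t$ on $V_L^+$. ∎

## 5. Finiteness, conjugacy, and Theorem B

**Lemma 5.1.**

1. *An element of $G$ acting trivially on $V_2$ lies in $Q$.*
2. *An element of $G$ fixing both $\omega^\pm(\alpha)$, for some $\alpha\in L$ of norm 4, lies in $C$.*

*Proof.* For a real unit vector $h$, put $u_h=\frac12h(-1)^2\mathbf 1\in V_2$. The operator $(u_h)_{(1)}$ is diagonalizable. Its eigenvalues on $V_L^+$ lie in the sets $(h,\beta)^2/2+\mathbb Z$ with $\beta\in L$. Its eigenvalues on $V_L^{T,+}$ lie in $\frac1{16}+\frac12\mathbb Z$. When these two collections are disjoint, every automorphism fixing $u_h$ commutes with $z$.

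For (2), take $h=\alpha/2$. Then $u_h=\omega^+(\alpha)+\omega^-(\alpha)$, and the first collection lies in $\frac18\mathbb Z$.

For (1), choose $h$ so that $(h,\beta)^2$ is irrational for every nonzero $\beta\in L$. The element then lies in $C$. Its image $\pm g$ acts trivially on $\operatorname{Sym}^2\mathfrak h\subset V_2$, so $g=\pm1$. ∎

**Proposition 5.2.** *The group $G$ is finite, and $\mathcal D$ is a single conjugacy class. Moreover:*

1. *If $n\ge40$, then $\mathcal D\subset Q$.*
2. *If $n=32$, then $C_C(Q)=\langle z\rangle$. A Sylow 2-subgroup $S$ of $C$ is Sylow in $G$, and $Z(S)=\langle z\rangle$.*

*Proof.* Let $n\ge40$. Twisted modules have lowest weight $n/16>2$, so every lattice involution is trivial on $V_2$. By Lemma 5.1, $\mathcal D\subset Q$. By Lemmas 4.1 and 4.2, $\mathcal D$ is the conjugacy class of $z$. Since $\mathcal D$ and $C$ are finite, so is $G$.

Let $n=32$. For finiteness we use the rigidity of Ising vectors (compare [Mi]). Since $V_1=0$, the product $x\cdot y=x_{(1)}y$ on $V_2$ is commutative. Every Ising vector $e$ solves the polynomial equation $x\cdot x-2x=0$. The derivative of the left side at $e$ is $2(e_{(1)}-1)$. This is invertible, because none of the three modules in (F5) has a vector of weight 1.

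So Ising vectors are isolated points of an affine algebraic set, and there are finitely many. The theta series of $L$ begins $1+146880q^2$, so $L$ has vectors of norm 4. By Lemma 5.1(2), the kernel of the action of $G$ on Ising vectors lies in the finite group $C$. Thus $G$ is finite.

An element of $C_C(Q)$ has image $\pm g$ with $g$ trivial on $L/2L$. Then $g^2$ is trivial on $L/4L$, so $g^2=1$ by Minkowski's lemma. The projections $(1\pm g)/2$ preserve $L$. They decompose it into two rootless even unimodular lattices. A nonzero such lattice has rank at least 24, so $g=\pm1$. Therefore $C_C(Q)=Z(Q)=\langle z\rangle$.

Since $Q\le S$, we get $Z(S)=\langle z\rangle$. So $N_G(S)\le C$, and $S$ is Sylow in $G$. The same argument shows that every lattice involution generates the centre of a Sylow 2-subgroup of $G$. By Sylow's theorem they are all conjugate. ∎

**Proof of Theorem B.** Suppose $\tilde V_L\cong\tilde V_{L'}$. By Proposition 5.2, we can choose the isomorphism to match the two involutions $z$. Hence $V_L^+\cong V_{L'}^+$.

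By (F1), this VOA has exactly one irreducible module of lowest weight 1. Both $V_L$ and $V_{L'}$ are simple current extensions by that module. By uniqueness of such extensions [DM], $V_L\cong V_{L'}$.

Finally, $L$ is the lattice of weights of $(V_L)_1=\mathfrak h$ acting on $V_L$, and its form is determined by $h_{(1)}h'=(h,h')\mathbf 1$. So $L\cong L'$. The converse is clear. ∎

## 6. Commutativity in rank 32

In this section $n=32$. The $(-1)$-eigenspace of $z$ on $V_2$ is then $T$, of dimension $2^{16}$.

**Lemma 6.1.** *Every minimal normal subgroup $K$ of $G$ contains $z$.*

*Proof.* If $|K|$ is even, then $K\cap S$ is a nontrivial normal subgroup of $S$. It therefore contains $Z(S)=\langle z\rangle$.

Suppose $|K|$ is odd. The normal subgroups $K\cap C$ and $Q$ of $C$ have coprime orders, so they commute. By Proposition 5.2, $K\cap C=1$. Thus $z$ acts on $K$ without nontrivial fixed points, and so inverts it. Hence $K$ is an elementary abelian $p$-group for an odd prime $p$.

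The character group $\hat K$ is a nonzero $\mathbb F_pQ$-module on which $z$ acts as $-1$. Its dimension is therefore at least $2^{16}$. By Lemma 5.1, $K$ acts faithfully on $V_2$, so the characters occurring in $V_2$ generate $\hat K$. Consequently at least $2^{16}$ pairs $\pi=\{\varphi,\varphi^{-1}\}$ of nontrivial characters occur.

Let $B_\pi\subset V_2$ be the sum of the two eigenspaces belonging to $\pi$. Since $z$ interchanges them, its eigenspaces $B_\pi^+$ and $B_\pi^-$ have equal dimension. As $\dim T=2^{16}$, there are exactly $2^{16}$ pairs, each $B_\pi^\pm$ is a line, and $T=\bigoplus_\pi B_\pi^-$.

By irreducibility of $T$, the group $Q$ permutes the pairs transitively. The stabilizer of a pair contains $z$, and acts on a line on which $z=-1$. It is therefore abelian. Its image $J$ in $L/2L$ has dimension 16, so $J=J^\perp$.

The representation $\bigoplus_\pi B_\pi^+$ of $L/2L$ is induced from a linear character of $J$. So it contains the characters $(-1)^{(\beta,\cdot)}$ for all $\beta$ in some coset $\beta_0+J$. It lies in $(V_L^+)_2$. Hence every nonzero class in this coset contains a vector of norm 4.

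The set $\beta_0+(J\cap\beta_0^\perp)$ therefore yields at least $2^{15}-1$ vectors of norm 4 with even mutual inner products. After division by $\sqrt2$, they are roots of an integral lattice of rank at most 32. A simply laced root system of rank at most 32 has at most $32\cdot62$ roots. This is a contradiction. ∎

**Proposition 6.2.** *If the elements of $\mathcal D\cap C$ commute with one another, then $\mathcal D\subset C$.*

*Proof.* Let $K$ be a minimal normal subgroup of $G$. By Lemma 6.1 and Proposition 5.2, $\mathcal D\subset K$. It suffices to show that $K$ is abelian.

Suppose instead that $K=K_1\times\dots\times K_l$, with each $K_i$ nonabelian simple. After renumbering, write $z=z_1z'$ with $1\ne z_1\in K_1$ and $z'\in K_2\cdots K_l$.

*Step 1: Holt's theorem applies.* Since $\mathcal D$ is one conjugacy class, the hypothesis makes commuting an equivalence relation on $\mathcal D$. The equivalence classes all have the same size. This size is odd, because $|\mathcal D|=[G:C]$ is odd. If $z$ stabilizes an equivalence class, it therefore centralizes one of its members. So $z$ stabilizes only its own class $[z]$.

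Let $\mathcal X$ be the $K_1$-orbit of $[z]$. The element $z'$ centralizes both $K_1$ and $z$, so it acts trivially on $\mathcal X$. Hence $z_1$ fixes exactly one point of $\mathcal X$.

We have $|\mathcal X|>1$. Otherwise all $K_1$-conjugates of $z$, and hence of $z_1$, would commute. Also, $z_1$ centralizes the Sylow 2-subgroup $S\cap K_1$ of $K_1$, and so lies in its centre. Thus $K_1$ is one of the groups in (F6).

*Step 2: $K_1$ is not $A_m$ with $m\ge6$.* Multiplying by $z'$ shows that any two $K_1$-conjugates of $z_1$ that commute with $z_1$ commute with each other. This fails in $A_m$ for $m\geq6$:

- If $z_1=(12)(34)$, take $(13)(24)$ and $(12)(56)$.
- If $z_1=(12)(34)(56)y$, where $y$ fixes $1,\dots,6$, take $(13)(24)(56)y$ and $(12)(35)(46)y$.

Since $A_5\cong PSL_2(4)$, the group $K_1$ is $PSL_2(2^e)$, $Sz(2^e)$ or $PSU_3(2^e)$.

*Step 3: $N_Q(K_1)$ has index at most 2 in $Q$.* The group $Q$ permutes the $K_i$ through the elementary abelian group $Q/\langle z\rangle$. If the index were larger, there would be $x,y\in Q$ such that $K_1,K_1^x,K_1^y,K_1^{xy}$ are distinct.

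Let $u\in S\cap K_1$. Since $Q$ is normal in $S$, we have $[[u,x],y]\in[Q,Q]=\langle z\rangle$. But
$$[[u,x],y]=(u^{-1}u^x)^{-1}(u^{-1}u^x)^y$$
has $K_1$-component $u$. So $S\cap K_1=\langle z_1\rangle$. A nonabelian simple group cannot have a Sylow 2-subgroup of order 2.

*Step 4: the contradiction.* The element $z$ induces an inner automorphism of $K_1$. So the image of $N_Q(K_1)$ in $\operatorname{Out}K_1$ is elementary abelian, and hence has order at most 2.

The elements of $N_Q(K_1)$ inducing inner automorphisms thus form a subgroup $Q_1\ni z$ of index at most 4 in $Q$. A subspace of codimension at most 2 in the 32-dimensional quadratic space $Q/\langle z\rangle$ contains a hyperbolic plane. So $Q_1$ contains a dihedral group of order 8 with centre $\langle z\rangle$.

Since $z$ acts nontrivially on $K_1$, this dihedral group embeds in $\operatorname{Inn}K_1\cong K_1$. This contradicts the properties recorded after (F6). ∎

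## 7. Proofs of Theorem A and Corollary C

Finiteness was proved in Proposition 5.2, which also shows that $A=\langle\mathcal D\rangle$.

### Case 1: $L\not\cong BW_{32},L^\flat$

By Proposition 3.4, $L$ has no splitting and $F$ is a subspace. The description of $r$ follows from that proposition and Lemma 3.1.

Frames contain vectors of norm 8, so $F$ is totally singular. Its preimage $A_0$ in $Q$ is therefore elementary abelian of order $2^{r+1}$. By Lemma 4.2,
$$\mathcal D\cap Q=A_0\setminus\{1\}.$$

If $n\ge40$, then $\mathcal D\subset Q$ by Proposition 5.2. If $n=32$, then $\mathcal D\cap C\subset Q$ by Proposition 4.3, and so $\mathcal D\subset C$ by Proposition 6.2. In both cases $\mathcal D=A_0\setminus\{1\}$ and $A=A_0$. Thus $[G:C]=2^{r+1}-1$. The order formula follows from $|C|=2^n|O(L)|$.

The group $Q$ induces on $A$ all transvections with centre $z$. Since $G$ is transitive on $A\setminus\{1\}$, it induces all transvections. Hence $G/C_G(A)\cong GL_{r+1}(2)$.

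We have $C_G(A)\le C$. The group $C_Q(A)$ is the preimage of $F^\perp$, so it is isomorphic to $2^r\times2_+^{1+n-2r}$. An element of $C$ that is trivial on $F=A/\langle z\rangle$ acts on $A$ in the same way as some element of $Q$. Therefore $C_G(A)/C_Q(A)\cong O(L)_F/\{\pm1\}$.

### Case 2: $L=L^\flat$

Let $\{L_1,L_2\}$ be the unique splitting. Put $W=V_{L_1}^+\otimes V_{L_2}^+\cong U\otimes U$. By (F2), $V$ corresponds to a 10-dimensional totally singular subspace $\Pi$ of $\operatorname{Irr}U\oplus\operatorname{Irr}U$.

Since $V_1=0$, (F4) shows that $\Pi$ meets each summand trivially. So $\Pi=\{(x,\Phi x)\}$ for some $\Phi\in O_{10}^+(2)$.

If $\Phi\in\Omega^+_{10}(2)$, then $\Pi$ is in the orbit of the diagonal, and $V\cong\tilde V_{BW_{32}}$. This contradicts Theorem B and Proposition 3.4. Hence $\Phi\notin\Omega^+_{10}(2)$.

We compute the stabilizer of $\Pi$ in $\operatorname{Aut}U\wr\mathbb Z_2$. Write $\bar g$ for the image of $g\in\operatorname{Aut}U$ in $\Omega_{10}^+(2)$.

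A pair $(g_1,g_2)$ stabilizes $\Pi$ exactly when $\bar g_2=\Phi\bar g_1\Phi^{-1}$. These pairs induce $\Omega^+_{10}(2)$ on $\Pi$, with kernel $2^{16}\times2^{16}$.

Next choose $g$ with $\bar g=\Phi^2$. The interchange of the two factors, followed by $(1,g)$, sends $(x,\Phi x)$ to $(\Phi x,\Phi^2x)$. So it stabilizes $\Pi$ and induces $\Phi$ on it. By (F2),
$$N_G(\Pi^*)\cong2^{10}.(2^{16}\times2^{16}).O_{10}^+(2),$$
and $\Pi^*\cong2^{10}$ is the natural module for the last factor.

We claim that every $t\in\mathcal D\cap C$ fixes $W$ pointwise. This is clear for $t=z$. For $t\notin Q$, it follows from Proposition 4.3 and the uniqueness of the splitting. Otherwise the image of $t$ is a frame, which is adapted by Proposition 3.4. The frame then has a representative orthogonal to $L_1$ and another orthogonal to $L_2$. So it pairs evenly with $L_1\oplus L_2$, and $t$ fixes $W$.

Thus $\mathcal D\cap C$ lies in the abelian group $\Pi^*$. By Proposition 6.2, $\mathcal D\subset\Pi^*$. Since $N_G(\Pi^*)$ acts irreducibly on $\Pi^*$, we get $A=\Pi^*$ and $G=N_G(\Pi^*)$.

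The orbits of $G$ on $A\setminus\{1\}$ have lengths 527 and 496. As $|\mathcal D|=[G:C]$ is odd, it equals 527.

### Case 3: $L=BW_{32}$

By [Sh14, §2.3 and Thm. 2.30], $z$ lies in an irreducible elementary abelian normal subgroup $2^{27}$ of $G$ with quotient $E_6(2)$. This subgroup is therefore $A$.

The subgroup $C/A$ has odd index in $E_6(2)$. A Sylow 2-subgroup of $E_6(2)$ is a Borel subgroup, so $C/A$ is parabolic. Since $O(BW_{32})\cong2_+^{1+10}.\Omega_{10}^+(2)$, the only nonabelian composition factor of $C/A$ is $\Omega^+_{10}(2)$. So $C/A$ has a Levi subgroup isomorphic to $\Omega^+_{10}(2)$.

If $G$ split over $A$, this simple group would lift to a subgroup of $C$. The lift would meet $Q$ trivially, and so would embed in
$$C/Q=O(L)/\{\pm1\}\le PGL_{32}(\mathbb C).$$
But $\Omega_{10}^+(2)$ has trivial Schur multiplier, and its smallest nontrivial character degree is 155 [ATLAS]. So the extension does not split. This completes the proof of Theorem A. ∎

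### Proof of Corollary C

By Theorem A and Lemma 4.1, $G=C$ exactly when $L$ has no frame. A lattice with a frame has vectors of norm 4, and is of the form $L(\mathcal C)$ by Lemma 3.1. There are exactly five admissible codes of length 32 [CP]. This proves (1).

For odd $d\ge7$, the unimodular Barnes–Wall lattice has minimum norm $2^{(d-1)/2}\ge8$ and isometry group $2_+^{1+2d}.\Omega^+_{2d}(2)$ [CS]. So (2) follows from (1).

There are at least $10^7$ rootless even unimodular lattices of rank 32 [Ki]. So (3) follows from Theorem B. ∎
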